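# A short proof of the Lamperti representation with immigration

Claude

*Autonomous unpublished manuscript*

**Abstract.** Caballero, Pérez Garmendia and Uribe Bravo showed that the equation $Z_t=x+X_{\int_0^tZ_s\,ds}+Y_t$, driven by a spectrally positive Lévy process and an independent subordinator, has a unique solution, and that this solution is a continuous-state branching process with immigration. We give a short, self-contained proof that allows killing, explosion and the initial state zero. We freeze the immigration, construct the largest solution, and compute its Laplace transform by optional stopping. That formula gives both pathwise uniqueness and the Markov property. The proof uses no stochastic integration and no fluctuation theory, and it treats all subordinators alike.

*AMS subject classification.* 60J80, 60G51.

*Keywords.* Lévy processes, branching processes with immigration, time change, pathwise uniqueness.

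## 1. Introduction

### 1.1. Motivation

List the individuals of a Galton–Watson population with immigration one generation after another. Let $x_i$ be the number of children of the first $i$ individuals, minus $i$, and let $y_n$ count the immigrants up to generation $n$. Starting from $k$ ancestors, the generation sizes obey
$$z_{n+1}=k+x_{z_0+\cdots+z_n}+y_{n+1}.$$
Replacing the random walks $x$ and $y$ by Lévy processes leads to the equation
$$Z_t=x+X_{\int_0^tZ_s\,ds}+Y_t.\tag{1}$$
For $Y=0$, this is the representation of continuous-state branching processes due to Lamperti (1967); see Caballero, Lambert and Uribe Bravo (2009) for proofs. The general case is the main theorem of Caballero, Pérez Garmendia and Uribe Bravo (2013), cited below as CPU (2013).

Equation (1) presents two difficulties. The paths of $X$ are too rough for the usual uniqueness theorems for differential equations, and $X$ and $Y$ run on different clocks. We avoid the second difficulty by conditioning on $Y$. We resolve the first by finding the law of one solution before proving that there are no others.

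### 1.2. Preliminaries

#### 1.2.1. Lévy processes and killing

Let $X$ be a Lévy process with no negative jumps and $Y$ a subordinator, both starting at zero. Their Laplace exponents are defined by
$$\mathbb E(e^{-\lambda X_y})=e^{y\Psi(\lambda)},\qquad \mathbb E(e^{-\lambda Y_t})=e^{-t\Phi(\lambda)},\qquad\lambda>0.$$
Either process may be *killed*, that is, sent to $\infty$ at an independent exponential time. The killing rates are $\kappa=-\Psi(0+)$ and $\kappa'=\Phi(0+)$.

We set $e^{-\infty}=0$, $X_\infty=\infty$ and $X_y=0$ for $y<0$. A *solution* of (1) is a càdlàg function with values in $(-\infty,\infty]$ that satisfies (1) for all $t\ge0$. It is not assumed to be nonnegative or adapted.

#### 1.2.2. Branching processes with immigration

The function $\Psi$ is smooth and convex on $(0,\infty)$, and $\Psi(0+)\le0$. Hence, for some constant $K$, we have $\Psi(u)\le Ku$ near $0$ and $\Psi(u)\ge-Ku$ near $\infty$. For $\lambda>0$, the equation
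$$\partial_tu_t(\lambda)=-\Psi(u_t(\lambda)),\qquad u_0(\lambda)=\lambda,\tag{2}$$
therefore has a unique solution, which stays in $(0,\infty)$ for all $t\ge0$ and increases with $\lambda$.

A $\mathrm{CBI}(\Psi,\Phi)$, as introduced by Kawazu and Watanabe (1971), is a càdlàg Markov process on $[0,\infty]$ whose transitions are given by
$$\mathbb E\big(e^{-\lambda Z_T}\mid Z_s,\,s\le r\big)=\exp\Big(-u_{T-r}(\lambda)Z_r-\int_0^{T-r}\Phi(u_s(\lambda))\,ds\Big),\qquad r\le T.\tag{3}$$
We do not assume that such a process exists.

### 1.3. Statement of the results

The following is Theorem 2 of CPU (2013), together with the existence and uniqueness that it asserts.

**Theorem 1.** *Let $x\ge0$, and let $X$ and $Y$ be as in Section 1.2.1 and independent. Almost surely, (1) has exactly one solution $Z$. It is a measurable function of $(X,Y)$, and it is a $\mathrm{CBI}(\Psi,\Phi)$ starting at $x$.*

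The proof rests on three propositions. The first is deterministic.

Let $f:\mathbb R\to\mathbb R$ be càdlàg, without negative jumps and zero on $(-\infty,0]$, and put $f(\infty)=\infty$. Let $g:[0,\infty)\to[0,\infty)$ be càdlàg and nondecreasing. A *solution of* $\mathrm{IVP}(f,g)$ on $[0,b)$ is a continuous real function $c$ whose right derivative exists and satisfies
$$c'_+=f\circ c+g,\qquad c(0)=0.$$
Every solution is nonnegative, because $c'_+=g\ge0$ wherever $c<0$.

**Proposition 1.** *There is a continuous nondecreasing function $c=c[f,g]:[0,\infty)\to[0,\infty]$ with the following properties.*

1. *For all $t$, we have $f\ge-g(t)$ on $[0,c(t)]$, and $c(t)=\int_0^t\big(f(c(s))+g(s)\big)\,ds$. In particular, $c$ solves $\mathrm{IVP}(f,g)$ as long as it is finite.*
2. *Every solution of $\mathrm{IVP}(f,g)$ is bounded above by $c$.*
3. *The set of pairs $(f,g)$ for which $c(t)<y$ belongs to the $\sigma$-field generated by $f(z)$, $z\le y$, and $g(s)$, $s\le t$.*

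In the next two propositions, $X$ is not killed, $g$ is deterministic, and
$$C=c[X,g],\qquad Z=X\circ C+g.$$
Let $(\mathscr F_y)$ be the right-continuous filtration generated by $X$. By Proposition 1(3), each $C_t$ is a stopping time. For $q\ge0$, let $u^q$ be the solution of (2) with $\Psi-q$ in place of $\Psi$. Exponentials such as $e^{-\lambda Z_t-qC_t}$ are taken to be zero when $C_t=\infty$.

**Proposition 2.** *Almost surely, $Z$ is càdlàg with values in $[0,\infty]$. For $\lambda>0$, $q\ge0$ and $r\le T$,*
$$\mathbb E\big(e^{-\lambda Z_T-qC_T}\mid\mathscr F_{C_r}\big)=\exp\Big(-u^q_{T-r}(\lambda)Z_r-qC_r-\int_{(r,T]}u^q_{T-s}(\lambda)\,dg(s)\Big).\tag{4}$$

**Proposition 3.** *Almost surely, every solution of $\mathrm{IVP}(X,g)$ on any interval $[0,b)$ coincides there with $C$. The same holds when $g=x+Y$, where $Y$ is an independent subordinator that is not killed.*

The parameter $q$ serves twice. It gives the law of $C_T$, from which Proposition 3 follows, and it accounts for the killing of $X$ in Theorem 1.

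We now compare this proof with earlier ones. CPU (2013) obtain existence by pasting Lamperti transforms and passing to a limit. They prove uniqueness by inverting $c$ when $Y$ is strictly increasing, and otherwise through the small-time behavior of $X$, in several cases. To identify the law, they use a two-parameter filtration, a separate proof of the Markov property, the absence of common jumps of $X\circ C$ and $Y$, and integration by parts for semimartingales. None of these steps is needed here.

Caballero, Pérez Garmendia and Uribe Bravo (2017) extend the theorem to affine processes. They simplify the identification of the law with the multiparameter time changes of Kurtz (1980), but take the one-dimensional existence and uniqueness results of CPU (2013) as input. Gabrielli and Teichmann (2014) prove existence in the affine setting under a moment condition and without killing.

Several of our ingredients are borrowed.

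- Strict comparison, and the construction of a largest solution as a decreasing limit, are classical for differential equations. Both appear in the 2013 and 2017 papers just cited. Extremal solutions of autonomous time change equations are studied by Krühner and Schnurr (2015).
- The martingale in Section 3.1 and the differentiation along (2) adapt the treatment of $Y=0$ and the characterization lemma in CPU (2013).
- Formulas like (4) are familiar for processes with time-dependent immigration. For the Feller diffusion, see Lemma 3.1 of Hong and Mytnik (2026) and the references there.
- That ordered solutions with the same law must coincide is an old device in one-dimensional stochastic equations. For weak and pathwise uniqueness of time change equations, see Ethier and Kurtz (1986), Chapter 6.

Our contribution is the way these are combined. An explicit scheme makes the stopping time property immediate. Formula (4) is then proved for the largest solution alone, and the lower barriers $c[X,(g-1/k)^+]$ turn it into pathwise uniqueness. We do not revisit the stability theory of CPU (2013).

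Section 2 proves Proposition 1, Section 3 proves Propositions 2 and 3, and Section 4 proves Theorem 1.

## 2. The largest solution of the initial value problem

### 2.1. Comparison

**Lemma 1.** *Let $a:[0,t]\to(-\infty,\infty]$ and $\tilde a:[0,t]\to\mathbb R$ be continuous, and right differentiable at the points of $[0,t)$ where they are finite. Suppose that $a(0)=\tilde a(0)$ and $a(t)>\tilde a(t)$. Then there is $s<t$ such that*
$$a(s)=\tilde a(s),\qquad a>\tilde a\ \text{ on }(s,t],\qquad a'_+(s)\ge\tilde a'_+(s).$$

*Proof.* Take the last time $s\le t$ at which $a(s)\le\tilde a(s)$. ∎

### 2.2. Existence

*Proof of Proposition 1.* For $n\ge0$ and $y\ge0$, let $f_n(y)$ be the supremum of $f$ over the interval $[j2^{-n},(j+1)2^{-n})$ that contains $y$. Put
$$V(t,y)=\big(f(y)+g(t)\big)^+,\qquad V_n(t,y)=2^{-n}+\big(f_n(y)+g(t)\big)^+,$$
so that $V<V_{n+1}<V_n$.

The equation $c_n'=V_n(t,c_n)$ is solved explicitly, one dyadic interval at a time. Let $t_0=0$ and set
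$$c_n(t)=j2^{-n}+\int_{t_j}^tV_n(s,j2^{-n})\,ds\qquad\text{for }t_j\le t\le t_{j+1},$$
where $t_{j+1}$ is the time at which the right-hand side reaches $(j+1)2^{-n}$. Set $c_n=\infty$ from time $\sup_jt_j$ on. Then $c_n$ is continuous and nondecreasing, and has right derivative $V_n(t,c_n(t))$ wherever it is finite.

By Lemma 1 and the strict inequalities above, $c_{n+1}\le c_n$, and every solution of $\mathrm{IVP}(f,g)$ lies below every $c_n$. Define $c=\lim_nc_n$. Property 2 follows.

For dyadic $y=k2^{-n}$, the recursion computes $c_n(t)\wedge y$ measurably from $f$ on $[0,y]$ and $g$ on $[0,t]$. The suprema defining $f_n$ may be taken over rationals. Property 3 follows, since
$$\{c(t)<y\}=\bigcup_{n,k:\ k2^{-n}\le y}\{c_n(t)<k2^{-n}\}.$$

It remains to prove continuity and property 1. On $[0,T]$, the functions $c_n\wedge K$ share the Lipschitz constant $\sup_{[0,T]\times[0,K]}V_0$. Hence $c\wedge K$ is continuous for every $K$, so $c$ is continuous.

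If $y_n$ decreases to $y$, then $f_n(y_n)\to f(y)$. Indeed, $f_n(y_n)\ge f(y_n)\to f(y)$ by right-continuity, while $\limsup_nf_n(y_n)\le\max(f(y-),f(y))=f(y)$. Bounded convergence now gives
$$c(t)=\int_0^tV(s,c(s))\,ds$$
when $c(t)<\infty$. With $V(s,\infty)=\infty$, this extends to all $t$ by the continuity of $c$.

Finally, suppose that $f(y)<-g(t)$ for some finite $y\in[0,c(t)]$. Then $y>0$. Since $f(y-)\le f(y)$, we have $f<-g(t)$ on some interval $[y',y]$ with $0\le y'<y$. So $V=0$ on $[0,t]\times[y',y]$, and $c$ cannot travel from $y'$ to $y$ by time $t$. This is a contradiction. Thus $f\ge-g(t)$ on $[0,c(t)]$, and the positive part in $V(s,c(s))$ can be dropped. ∎

## 3. Deterministic immigration

### 3.1. The Laplace transform

*Proof of Proposition 2.* Write $\psi=\Psi-q$. For $\theta>0$, let $e_y(\theta)=e^{-\theta X_y-qy}$, with $e_\infty(\theta)=0$. Since $\mathbb E(e_{y+z}(\theta)\mid\mathscr F_y)=e_y(\theta)e^{z\psi(\theta)}$, the process
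$$N_y=e_y(\theta)-\psi(\theta)\int_0^ye_z(\theta)\,dz$$
is a martingale. By Proposition 1(1), $Z\ge0$ and $e_y(\theta)\le e^{\theta g(T)}$ for $y\le C_T$. Moreover, for $t\le T$, a change of variables gives
$$\int_0^{C_t}e_z(\theta)\,dz=\int_0^tZ_s\,e_{C_s}(\theta)\,ds\le\frac{T}{\theta}\,e^{\theta g(T)}.\tag{5}$$
Here $\infty\cdot0=0$, and we used $ze^{-\theta z}\le1/\theta$. So $N$ stopped at $C_T$ is a bounded martingale.

In particular, this martingale converges almost surely. On $\{C_T=\infty\}$, it follows that $e_y(\theta)$ converges as $y\to\infty$, and the limit is zero because the integral in (5) is finite. This agrees with our convention for $e_\infty$. Taking $q=0$ shows that $X_y\to\infty$ on $\{C_T=\infty\}$. Thus, if $C$ reaches $\infty$ in finite time, $Z$ has left limit $\infty$ at that time. The càdlàg property at all other times is clear.

Fix $A\in\mathscr F_{C_r}$. For $t\in[r,T]$, set
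$$\varphi(t,\theta)=\mathbb E\big(e_{C_t}(\theta);A\big),\qquad m(t,\theta)=\mathbb E\big(Z_t\,e_{C_t}(\theta);A\big).$$
Both functions are bounded when $\theta$ stays in a compact subset of $(0,\infty)$. By dominated convergence, $m(t_n,\theta_n)\to m(t,\theta)$ whenever $t_n\downarrow t$ and $\theta_n\to\theta$. Optional stopping with (5), and differentiation under the expectation with $X_{C_t}=Z_t-g(t)$, give respectively
$$\varphi(t,\theta)=\varphi(r,\theta)+\psi(\theta)\int_r^tm(s,\theta)\,ds,\qquad\partial_\theta\varphi=g(t)\varphi-m.$$

Let $w(t)=u^q_{T-t}(\lambda)$, so that $w'=\psi(w)$, and let $G(t)=\varphi(t,w(t))$. The last display shows that $G$ is Lipschitz, and that
$$G(t+h)-G(t)=\psi(w(t+h))\int_t^{t+h}m(s,w(t+h))\,ds+\varphi(t,w(t+h))-\varphi(t,w(t)).$$
Divide by $h$ and let $h\downarrow0$. The terms containing $m$ cancel:
$$G'_+=\psi(w)\,m+w'\,(gG-m)=g\,w'\,G.$$
Therefore
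$$G(T)=G(r)\exp\int_r^Tg\,dw=G(r)\exp\Big(w(T)g(T)-w(r)g(r)-\int_{(r,T]}w\,dg\Big).$$
Since $e^{-w(t)g(t)}G(t)=\mathbb E(e^{-w(t)Z_t-qC_t};A)$ and $w(T)=\lambda$, this is (4). ∎

### 3.2. Uniqueness

*Proof of Proposition 3.* Take $r=0$ and $q=1$ in (4), and let $\lambda\downarrow0$. The functions $u^1_t(\lambda)$ decrease to a locally bounded function $\ell_t\ge0$, and $Z_t$ is finite whenever $C_t$ is. Hence
$$\mathbb E(e^{-C_t})=\exp\Big(-\int_{[0,t]}\ell_{t-s}\,dg(s)\Big),\tag{6}$$
where $dg$ has an atom of size $g(0)$ at zero.

For $k\ge1$, let $g_k=(g-1/k)^+$ and $C^k=c[X,g_k]$. We show that the following hold almost surely:

(a) $C^k_t=0$ for every $k$ and every rational $t$ such that $g_k(t)=0$;

(b) $\sup_kC^k_t=C_t$ for every rational $t$.

Statement (a) is immediate from (6) applied to $g_k$.

We claim that, when (a) holds, *every solution $\tilde c$ of $\mathrm{IVP}(X,g)$ lies above every $C^k$.* Suppose instead that $C^k_t>\tilde c(t)$. Lemma 1 provides $s<t$ such that $C^k_s=\tilde c(s)$, $C^k>\tilde c$ on $(s,t]$, and
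$$X_{\tilde c(s)}+g_k(s)\ge X_{\tilde c(s)}+g(s).$$
This forces $g(s)=0$. By right-continuity, $g_k(s')=0$ for some rational $s'\in(s,t)$. Then $C^k_{s'}=0\le\tilde c(s')$, a contradiction. The claim is proved.

The claim applies to $C$ as long as it is finite, so $C^k\le C$. The function $g-g_k=g\wedge(1/k)$ is nondecreasing and bounded by $1/k$. By (6),
$$\mathbb E\big(e^{-C^k_t}-e^{-C_t}\big)\le\frac1k\sup_{s\le t}\ell_s\longrightarrow0.$$
The integrand is nonnegative, so (b) follows.

On the event where (a) and (b) hold, the claim and Proposition 1(2) give, for every solution $\tilde c$ on $[0,b)$,
$$C_t=\sup_kC^k_t\le\tilde c(t)\le C_t\qquad\text{for rational }t<b.$$
By continuity, $\tilde c=C$ on $[0,b)$.

Finally, by Proposition 1(3), conditions (a) and (b) define a measurable set of pairs $(X,g)$. By Fubini's theorem, they also hold almost surely when $g=x+Y$. ∎

## 4. CBI processes as Lamperti transforms

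*Proof of Theorem 1.* Enlarging the probability space if necessary, write $X$ and $Y$ as unkilled processes $X^\circ$ and $Y^\circ$, sent to $\infty$ at exponential times $\zeta$ and $\zeta'$. These four objects are independent. The times have rates $\kappa$ and $\kappa'$, and are infinite when the rate is zero. The exponents of $X^\circ$ and $Y^\circ$ are $\Psi+\kappa$ and $\Phi-\kappa'$. Let
$$C^\circ=c[X^\circ,x+Y^\circ],\qquad Z^\circ=x+X^\circ\circ C^\circ+Y^\circ,\qquad\sigma=\zeta'\wedge\inf\{t:C^\circ_t\ge\zeta\}.$$
Define $Z=Z^\circ$ on $[0,\sigma)$ and $Z=\infty$ on $[\sigma,\infty)$.

*Existence.* By Proposition 2 and Fubini's theorem, $Z$ is almost surely càdlàg. It satisfies (1) before $\sigma$ by Proposition 1(1), and from $\sigma$ on both sides of (1) are infinite. By Proposition 1(3), $Z$ is a measurable function of the killed processes $X$ and $Y$.

*Uniqueness.* Let $\tilde Z$ be a solution of (1). Put $\tilde C_t=\int_0^t\tilde Z_s\,ds$ and $b=\inf\{t:\tilde Z_t=\infty\}$. For $t<b$, equation (1) forces $\tilde C_t<\zeta$ and $t<\zeta'$. So $\tilde C$ solves $\mathrm{IVP}(X^\circ,x+Y^\circ)$ on $[0,b)$. By Proposition 3, $\tilde C=C^\circ$ and $\tilde Z=Z^\circ$ on $[0,b)$, and hence $b\le\sigma$.

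Suppose that $b<\infty$. Then $\tilde Z_b=\infty$ by right-continuity, and $\tilde C_b=C^\circ_b$. So $C^\circ_b\ge\zeta$ or $b\ge\zeta'$, which gives $b=\sigma$. Just after $b$, the function $\tilde Z$ is positive, so $\tilde C\ge\tilde C_b$ there, and (1) makes $\tilde Z$ infinite there. Thus $\tilde C$ and $\tilde Z$ are infinite on $(b,\infty)$, and $\tilde Z=Z$.

*The law.* Fix $r\le T$ and $\lambda>0$. Let $H$ be a bounded measurable functional of $(Z_s)_{s\le r}$, and let $H^\circ$ be the same functional of $(Z^\circ_s)_{s\le r}$. Since $\{t<\sigma\}=\{C^\circ_t<\zeta,\ t<\zeta'\}$, integrating out $\zeta$ and $\zeta'$ gives
$$\mathbb E\big(He^{-\theta Z_t}\big)=e^{-\kappa't}\,\mathbb E\big(H^\circ e^{-\theta Z^\circ_t-\kappa C^\circ_t}\big),\qquad t\ge r,\ \theta>0.\tag{7}$$

Condition on $Y^\circ$, and apply Proposition 2 to $X^\circ$ with $g=x+Y^\circ$ and $q=\kappa$. The function $u^q$ there is the function $u$ of (2). We obtain
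$$\mathbb E\big(H^\circ e^{-\lambda Z^\circ_T-\kappa C^\circ_T}\big)=\mathbb E\Big(H^\circ e^{-u_{T-r}(\lambda)Z^\circ_r-\kappa C^\circ_r}\,\exp\Big(-\int_{(r,T]}u_{T-s}(\lambda)\,dY^\circ_s\Big)\Big).$$
By Proposition 1(3), the variables $H^\circ$, $Z^\circ_r$ and $C^\circ_r$ depend only on $X^\circ$ and $(Y^\circ_s)_{s\le r}$. The last exponential is therefore independent of them. Approximating its integral by Riemann sums shows that its mean is
$$\exp\Big(\kappa'(T-r)-\int_0^{T-r}\Phi(u_s(\lambda))\,ds\Big).$$
Using (7) at times $T$ and $r$, we conclude that
$$\mathbb E\big(He^{-\lambda Z_T}\big)=\mathbb E\big(He^{-u_{T-r}(\lambda)Z_r}\big)\exp\Big(-\int_0^{T-r}\Phi(u_s(\lambda))\,ds\Big).$$
This is (3). Laplace transforms determine probability measures on $[0,\infty]$, so $Z$ is a homogeneous Markov process with the transitions of a $\mathrm{CBI}(\Psi,\Phi)$. It starts at $Z_0=x$. ∎
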